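\documentclass{amsart}
\usepackage{amssymb}
\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\sd{\mathbb{S}^d}
\def\dunp{D_1^p(\mathbb{R}^n)}
\def\crit{p^\star}
\def\eps{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}[section]
\title[Sharp uniqueness with multiple critical nonlinearities]{The sharp range of uniqueness for an equation\\ with multiple critical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filippucci, Pucci and Robert proved that
$-\Delta_pu-\mu|x|^{-p}u^{p-1}=u^{\crit-1}+|x|^{-s}u^{\crit(s)-1}$
has a positive solution in $\dunp$ for every $\mu<\mu_1=[(n-p)/p]^p$. We prove that it is unique up to dilations when $0\le\mu<\mu_1$. Our main result is the exact range of uniqueness for $p=2$, $n\ge6$ and every $s\in(0,2)$: the solution is unique if and only if $\mu\ge\mu_\star$, where $\mu_\star<0$ is the value at which the radial solution loses its linear stability under non--radial perturbations. Neither $\mu_\star$ nor the radial solution is explicit. We also show that this criterion is false for $p=2$, $n=3$ and $1<s<2$.
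\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the positive weak solutions $u\in\dunp$ of
\begin{equation}\label{eq}
-\Delta_pu-\mu\frac{u^{p-1}}{|x|^p}=u^{\crit-1}+\frac{u^{q-1}}{|x|^s}\quad\mbox{in }\rn,
\end{equation}
where $1<p<n$, $0<s<p$, $\crit:=np/(n-p)$, $q:=\crit(s)=p(n-s)/(n-p)$ and $\mu<\mu_1:=[(n-p)/p]^p$. Here $\dunp$ is the completion of $C_c^\infty(\rn)$ under $\|\nabla\cdot\|_p$, and a {\it positive solution} always belongs to this space. The equation is invariant under the dilations $u\mapsto r^{(n-p)/p}u(r\,\cdot)$, $r>0$.

Filippucci, Pucci and Robert \cite[Theorem 1]{fpr} proved that \eqref{eq} has a positive solution for all these values of the parameters. We ask when it is the only one.

\medskip\noindent Much is known when there is one power on the right--hand side. For $\mu\ge0$, we refer to Terracini \cite{terr} for $p=2$, to \cite{afp,hx} for the uniqueness of radial solutions, and to Oliva--Sciunzi--Vaira \cite{osv} and Le \cite{le} for symmetry. For $\mu<0$ the method of moving planes is not available, and symmetry can break, see Catrina--Wang \cite{cw} and Felli--Schneider \cite{fs}. The closest result to ours is due to Dolbeault, Esteban and Loss \cite{del}: if $p=2$ and the term $u^{\crit-1}$ is deleted, then uniqueness holds exactly when $\mu\ge\mu_1-4(n-1)/(q^2-4)$, which is the range of linear stability found in \cite{fs}. Their proof takes a power of $u$ as the unknown and works in an artificial dimension. Both are dictated by the exponent of the nonlinearity, and so the proof does not apply to two powers.

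\medskip\noindent When $p=2$, let
\begin{equation}\label{W}
\Lambda:=\mu_1-\mu,\qquad W(v):=\Lambda v^2-\frac2qv^q-\frac2{2^\star}v^{2^\star},
\end{equation}
and let $V$ be the positive even solution of $V_{tt}=\frac12W_v(V)$ on $\rr$ which tends to $0$ at infinity. The radial positive solutions of \eqref{eq} are the dilates of $|x|^{-(n-2)/2}V(\log|x|)$. Define $\kappa=\kappa(\mu)$ by
\begin{equation}\label{kappa}
-\kappa:=\mbox{the lowest eigenvalue of }-\partial_t^2+\tfrac12W_{vv}(V)\mbox{ in }L^2(\rr).
\end{equation}
By separation of variables, the second variation at the radial solution is non--negative on functions with zero spherical means if and only if $\kappa\le n-1$. Our main result is the following:

\begin{thm}\label{th:main}
Let $1<p<n$, $s\in(0,p)$ and $\mu<\mu_1$.

{\rm(i)} If $\mu\ge0$, then \eqref{eq} has exactly one positive solution up to dilations, and it is radial.

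{\rm(ii)} Let $p=2$ and $n\ge6$. There is a unique $\mu_\star<0$ such that $\kappa(\mu_\star)=n-1$, and $\mu_\star>\mu_1-4(n-1)/(q^2-4)$. Equation \eqref{eq} has exactly one positive solution up to dilations if and only if $\mu\ge\mu_\star$. For $\mu<\mu_\star$ it has, besides the radial one, a non--radial positive solution of least energy.
\end{thm}

One might expect that $\kappa\le n-1$ implies uniqueness in every dimension. This is false:

\begin{thm}\label{th:three}
Let $p=2$, $n=3$ and $s\in(1,2)$. For every $\mu<0$ close enough to $0$, we have $\kappa(\mu)<n-1$, and yet \eqref{eq} has a non--radial positive solution.
\end{thm}

For $p=2$, $n=4,5$ and $\mu<0$ we prove only one half of the criterion, namely non--uniqueness when $\kappa>n-1$ (Claim \ref{cl:break}). We obtain nothing for $p\ne2$ and $\mu<0$.

\medskip\noindent Part (i) of Theorem \ref{th:main} is an adaptation of \cite{osv,le}, based on the decay estimates of Cao--Dai--Li \cite{cdl}. The main work is part (ii). It rests on an integral identity in the tradition of Gidas--Spruck \cite{gs}, Bidaut-V\'eron--V\'eron \cite{bvv} and \cite{del}, from which we borrow the integrations by parts on the sphere. There are two new points. First, we build the unknown and the weights from the eigenfunction in \eqref{kappa}. This makes the identity sharp at the threshold, and leaves one quartic term whose coefficient involves higher derivatives of that eigenfunction. Second, we control these derivatives by continuing the eigenfunction to complex values of $v$, which yields a Stieltjes representation.

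\medskip\noindent Sections \ref{sec:prel}, \ref{sec:struc} and \ref{sec:point} deal with functions of one variable. In Section \ref{sec:neg} we prove the identity and Theorem \ref{th:main} for $\mu<0$. Section \ref{sec:pos} treats $\mu\ge0$, and Section \ref{sec:three} contains the proof of Theorem \ref{th:three}. Outside Section \ref{sec:pos} and \eqref{decay} below, we always have $p=2$.

\section{Preliminaries and construction of the appropriate unknown}\label{sec:prel}

Positive solutions belong to $C^1(\rn\setminus\{0\})$, see \cite[Claim 5.5]{fpr}. The standard local $L^\infty$ estimate, applied on a fixed annulus to dilates of $u$ with small $L^{\crit}$ norm there, gives
\begin{equation}\label{decay}
|x|^{(n-p)/p}u(x)\to0\quad\mbox{as }|x|\to0\mbox{ and as }|x|\to\infty.
\end{equation}
Let $p=2$ and put
$$d:=n-1,\qquad c:=2^\star-2=\frac4{d-1},\qquad a:=1-\frac s2\in(0,1),$$
so that $q=2+ac$. Write $u(x)=|x|^{-(n-2)/2}v(\log|x|,x/|x|)$. Then the positive solutions of \eqref{eq} correspond to the positive solutions $v\in H^1(\rr\times\sd)$ of
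\begin{equation}\label{cyl}
v_{tt}+\Delta v=\tfrac12W_v(v),
\end{equation}
where $\Delta$ and $\nabla$ act on $\sd$. They are smooth and tend to $0$ uniformly as $|t|\to\infty$.

Until Section \ref{sec:neg}, $v>0$ is an independent variable. Let $v_1=V(0)$ be the positive zero of $W$, and set
$$\ell:=\log v,\quad X_1:=\frac2qv^{ac},\quad X_2:=\frac2{2^\star}v^c,\quad Z:=\frac W{v^2}=\Lambda-X_1-X_2,\quad\varpi:=\frac{X_1(v_1)}\Lambda.$$
Bernoulli's inequality gives $X_1\le X_2^a$. Since $V_t$ is a sign--changing zero mode of the operator in \eqref{kappa}, we have $\kappa>0$. We shall use the exponents
$$m_q:=2+\frac{ac}2,\qquad m_\star:=2+\frac c2=\frac{dc}2,\qquad m_0:=1+\sqrt{1+\kappa/\Lambda},$$
and we note that $\kappa=\Lambda m_0(m_0-2)$ and $1-2/m_\star=1/d$.

Let $\phi>0$ be the eigenfunction in \eqref{kappa}, with $\phi(0)=1$. Both $\phi$ and $V$ are even and analytic, and $V_{tt}(0)\ne0$. Hence $\phi=\Phi(V)$, with $\Phi$ analytic on $(0,v_1]$. As $V_t^2=W(V)$, the eigenvalue equation reads $(W\Phi_v-\frac12W_v\Phi)_v=\kappa\Phi$. It continues $\Phi$ analytically to $(0,\infty)$, and one integration gives
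\begin{equation}\label{Psi}
W\Phi_v-\tfrac12W_v\Phi=\kappa\Psi,\qquad\Psi(v):=\int_0^v\Phi.
\end{equation}
The function $j:=\Psi/\Psi_\ell=\Psi/(v\Phi)$ therefore solves
\begin{equation}\label{ric}
j_\ell=1-\Big(2+\frac{Z_\ell}{2Z}\Big)j-\frac\kappa Zj^2.
\end{equation}

\begin{claim}\label{cl:Phi}
The function $\Phi$ is positive and increasing on $(0,\infty)$. Moreover $0<j\le1$, $j(0^+)=1/m_0$ and $j(\infty)=1/m_\star$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:Phi}]
We have $\phi_{tt}=(\kappa+\frac12W_{vv}(V))\phi$, and $W_{vv}$ is decreasing. Since $\phi$ is not convex, $\kappa+\frac12W_{vv}<0$ on $[v_1,\infty)$. For $t>0$ the function $\phi$ is first concave and then convex, so it decreases. For $v\ge v_1$ put
$$\sigma(v):=\int_{v_1}^v(-W)^{-1/2}.$$
Then $\Phi_{\sigma\sigma}=-(\kappa+\frac12W_{vv})\Phi$, with $\Phi=1$ and $\Phi_\sigma=0$ at $\sigma=0$. Thus $\Phi$ is positive and increasing everywhere, and $0<j\le1$. As $t\to\infty$ we have $\phi_t/\phi\to-\sqrt{\Lambda+\kappa}$ and $V_t/V\to-\sqrt\Lambda$. Hence $\Phi_\ell/\Phi\to m_0-1$ as $v\to0$, which gives $j(0^+)$. As $v\to\infty$, \eqref{ric} becomes $j_\ell=1-m_\star j+o(1)$, which gives $j(\infty)$.
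\end{proof}

\begin{claim}\label{cl:kappa}
We have $m_0>m:=m_\star-\frac c2(1-a)\varpi>m_q$. In particular $\kappa>\Lambda(q^2-4)/4$. Moreover $\kappa(0)<d$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:kappa}]
The function $\varphi:=(v^m)_v$ satisfies
$$W\varphi_v-\tfrac12W_v\varphi=(\Lambda m(m-2)-\varrho)v^m,\qquad\varrho:=\tfrac c2(1-a)m\big((1-\varpi)X_1-\varpi X_2\big).$$
Here $\varrho>0$ on $(0,v_1)$ and $\varrho(v_1)=0$. Differentiate in $v$ and integrate against $\Phi W^{-1/2}dv$, that is, against $\phi\,dt$. The operator in \eqref{kappa} is symmetric, and $(\Phi W^{-1/2})_v=\kappa\Psi W^{-3/2}$ by \eqref{Psi}. Hence
$$(\kappa-\Lambda m(m-2))\int_0^{v_1}\varphi\Phi W^{-1/2}dv=\kappa\int_0^{v_1}\varrho v^m\Psi W^{-3/2}dv>0,$$
and so $m_0>m$. Note that $m_q(m_q-2)=(q^2-4)/4$.

For $\mu=0$, the function $\psi:=e^{-t}(\sqrt\Lambda\,V-V_t)$ is positive. Differentiating \eqref{eq} in the radial direction, we get $-\psi_{tt}+(\frac12W_{vv}(V)+d)\psi=se^{-t}V^{q-1}$. Since $\psi\phi$ decays exponentially, integration against $\phi$ gives $(d-\kappa)\int\psi\phi>0$.
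\end{proof}

Our new unknown is $y$, defined by $dy=dv/\Phi$. {\it From now on a prime denotes $d/dy$.} Put
$$\rho:=\Phi^2,\qquad z:=\frac\Psi\rho,\qquad R:=\frac W\rho,\qquad\nu:=2z\Phi_v,\qquad g:=\nu-1,\qquad\eps:=\frac1d-g.$$
{\it A dot denotes $z\,d/dy=j\,d/d\ell=d/d\log\Psi$.} From \eqref{Psi} and $(vj)_v=1-\nu/2$ we get
\begin{equation}\label{rel}
\Psi'=\rho,\quad\dot\rho=\nu\rho,\quad z'=-g,\quad R'=-2\kappa z,\quad\eps=2(\iota+\iota_\ell),
\end{equation}
where $\iota:=j-1/m_\star$.

\section{The structure of the first eigenfunction}\label{sec:struc}

In this section and the next we assume that
\begin{equation}\label{hyp}
n\ge6\quad\mbox{and}\quad\mu\le0,\qquad\mbox{so that}\quad d\ge5,\quad c\le1,\quad\Lambda\ge4.
\end{equation}

\begin{prop}\label{prop:st}
There is a finite, non--zero, positive measure $\lambda$ on $(0,\infty)$ such that
$$\iota(v)=\int k_\xi\,d\lambda(\xi),\qquad k_\xi:=\frac\xi{v^c+\xi}.$$
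\end{prop}

Consider the strip $\Sigma:=\{\ell\in\mathbb C:0\le\im\ell\le\pi/c\}$. There $\im Z<0$ off the real axis. So $Z$ vanishes in $\Sigma$ only at $\log v_1$, where $\Psi$ is analytic. The linear equation \eqref{Psi} then continues $\Psi$ holomorphically, and $j$ meromorphically, to a neighbourhood of $\Sigma$. The coefficients of \eqref{ric} converge uniformly at both ends of $\Sigma$. Integrating \eqref{ric} along vertical segments and using Claim \ref{cl:Phi}, we get
\begin{equation}\label{ends}
j\to1/m_0\ \mbox{ as }\re\ell\to-\infty,\qquad j\to1/m_\star\ \mbox{ as }\re\ell\to+\infty,
\end{equation}
uniformly in $\Sigma$. We need two claims.

\begin{claim}\label{cl:line}
On the line $\im\ell=\pi/c$ we have $\Psi_\ell\ne0$ and $\im j<0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:line}]
On this line $X_2<0$ and $|X_1|\le1+|X_2|$. Hence $\re Z>0>\im Z$, and $\zeta:=\sqrt Z$ has argument in $(-\pi/4,0)$. Equation \eqref{Psi} reads $(e^{-2\ell}\Psi_\ell/\zeta)_\ell=\kappa e^{-2\ell}\Psi/\zeta^3$. Multiplying by $\overline\Psi$ and integrating along the line, we get
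$$e^{-2\re\ell}\,\frac{\overline\Psi\Psi_\ell}\zeta=\int_{-\infty}^{\re\ell}e^{-2\tau}\Big(\frac{|\Psi_\ell|^2}\zeta+\kappa\frac{|\Psi|^2}{\zeta^3}\Big)d\tau.$$
The right--hand side has positive imaginary part. Thus $\Psi\Psi_\ell\ne0$ and $\im(1/(j\zeta))>0$. In particular, $j>0$ wherever $j$ is real.

Let $j^+:=c(a\Lambda+(1-a)X_2)/(2\kappa)$, which is real and decreasing along the line. Since $m_0>m_q$, we have $j^+<ac\Lambda/(2\kappa)<1/m_0<1/m_q$. Also $Z_\ell/(2Z)=ac/2-\kappa j^+/Z$, so \eqref{ric} becomes
\begin{equation}\label{ric2}
j_\ell=1-m_qj-\kappa j(j-j^+)/Z.
\end{equation}
Therefore $f:=(j-j^+)/\zeta$ solves
$$f_\ell=\frac{1-m_qj^+-j^+_\ell-\kappa f^2}\zeta-\Big(m_q+\frac{ac}2\Big)f.$$
By \eqref{ends}, $\re f>0$ near the left end. At a point where $\re f=0$ the numerator above is positive, and so $\re f_\ell>0$. Hence $\re f>0$ on the whole line. In particular, $j>j^+$ wherever $j$ is real.

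The imaginary part of \eqref{ric2} is
$$(\im j)_\ell+\big[m_q+\kappa(2\re j-j^+)\re Z^{-1}\big]\im j=-\kappa\re\big(j(j-j^+)\big)\im Z^{-1}.$$
Near the left end the bracket exceeds $2$, the right--hand side is negative, and $\im j$ is bounded. So $\im j<0$ there. At a first zero of $\im j$ we would have $j(j-j^+)>0$, hence $(\im j)_\ell<0$, which is absurd.
\end{proof}

\begin{claim}\label{cl:poles}
The function $j$ has no pole in $\Sigma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:poles}]
Fix $\Lambda$ and $c$, and move the exponent $a$ to $1$, with $q=2+ac$. Both $\kappa$ and $\Psi$ depend continuously on $a$. At $a=1$, $\Psi$ is a multiple of $v^{m_\star}$, and $\Psi_\ell$ has no zero. For $a<1$, $\Psi_\ell$ has no zero on $\partial\Sigma$, by Claims \ref{cl:Phi} and \ref{cl:line}.

The limits \eqref{ends} are uniform along this deformation. Indeed, at the left end the coefficients of \eqref{ric} converge at a uniform exponential rate. At the right end we have $0<j\le1$ on the real axis, $|Z|\ge|X_2|/2$, and
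$$|Z_\ell/Z-c|=c\,|(1-a)X_1-\Lambda|/|Z|\le C/\log|X_2|.$$
Since $\Psi$ and $\Psi_\ell$ have no common zero, the zeros of $\Psi_\ell$ stay in a fixed rectangle and never meet its boundary. By the argument principle their number is constant, hence zero.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:st}.} By \eqref{ends} and the two claims, $j$ is bounded and holomorphic in $\Sigma$, and $\im j\le0$ on $\partial\Sigma$. Hence $\im j\le0$ in $\Sigma$. By reflection, $\iota$ is a bounded holomorphic function of $v^c\in\mathbb C\setminus(-\infty,0]$, with non--positive imaginary part in the upper half--plane. On $(0,\infty)$ it is therefore non--increasing, with limit $0$. So it is a Stieltjes function, see \cite[Chapters 2 and 7]{ssv}. Being bounded and zero at infinity, it has the stated form. Claim \ref{cl:line} shows that $\lambda\ne0$.\hfill$\Box$

\medskip We now draw the consequences. Put $\bar\eps:=2(1/m_0-1/m_\star)$, which is twice the mass of $\lambda$. By \eqref{rel},
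\begin{equation}\label{epsrep}
\eps=2\int\big((1-c)k_\xi+ck_\xi^2\big)d\lambda=\int k_\xi^2\,d\tilde\lambda,
\end{equation}
where $\tilde\lambda$ is a positive measure of mass $\bar\eps$. Here we used $c\le1$ and $k_\xi=\int_\xi^\infty k_\eta^2\,\xi\eta^{-2}d\eta$. Thus $\eps$ decreases strictly from $\bar\eps$ to $0$, while $v^{2c}\eps$ increases.

\begin{claim}\label{cl:small}
We have $\bar\eps\le0.046$, $\ d\bar\eps\le0.27$ and $\ \bar\eps\le(1-\varpi)^2/9$. In particular $0.73\le dg\le1$ and $\eps<g$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:small}]
At $v_1$ the inequality $X_1\le X_2^a$ gives
$$\varpi\le(1-\varpi)^a4^{a-1}\le a(1-\varpi)+(1-a)/4.$$
So $\varpi\le(1+3a)/(4+4a)$, and
$$(1-a)\varpi\le\frac{(1-a)(1+3a)}{4(1+a)}\le0.27,\qquad\frac{(1-a)\varpi}{(1-\varpi)^2}\le\frac{4(1-a^2)(1+3a)}{(3+a)^2}\le0.65.$$
The first numerical bound amounts to $3a^2-0.92a+0.08\ge0$. Since $a(a-\frac13)^2\ge0$, the second follows from $12.65a^2-9.44a+1.85\ge0$. Both discriminants are negative. Claim \ref{cl:kappa} now gives
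$$\bar\eps\le\frac{c(1-a)\varpi}{(2+c/2)(2+0.365c)}\le(1-a)\varpi\,\min\Big\{\frac1{5.9},\frac1d\Big\},$$
and the claim follows.
\end{proof}

\begin{claim}\label{cl:w}
Let $w:=\eps^{-1}\int k_\xi^3\,d\tilde\lambda\in(0,1)$, $h:=cj$ and $U:=2h(1-w)$. Then
$$\dot\eps=-U\eps,\qquad\ddot\eps\ge\big(U^2-2h^2w(1-w)\big)\eps,\qquad\eps\le0.046w^2,\qquad h\le\frac2d+0.023w.$$
Moreover $h\le0.423$, $0\le U\le0.846$ and $dU\le4.27$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:w}]
Let $D:=c^{-1}d/d\ell$, so that the dot is $hD$. We have
$$Dk_\xi^2=-2(1-k_\xi)k_\xi^2,\qquad D^2k_\xi^2=(4-10k_\xi+6k_\xi^2)k_\xi^2.$$
This gives $\dot\eps$. Since $\dot h\,D\eps\ge0$, Jensen's inequality gives $\ddot\eps\ge h^2(4-10w+6w^2)\eps$, which is the second assertion. H\"older's inequality gives $\eps\le\bar\eps w^2$. By \eqref{epsrep}, $\iota^2\le\frac12\bar\eps\int k_\xi^2d\lambda\le\frac14\bar\eps\eps$, so $\iota\le\frac12\bar\eps w$. As $h=2/d+c\iota$, the remaining bounds follow from Claim \ref{cl:small}.
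\end{proof}

\section{A pointwise inequality}\label{sec:point}

Let $\alpha:=\pi/(2\sigma(\infty))>0$, and define a weight $b$ on $(0,\infty)$ by
$$b(V(t)):=\cosh\alpha t,\qquad b(v):=\cos\alpha\sigma(v)\quad\mbox{for }v\ge v_1.$$
Near $v_1$, $t^2$ is an analytic function of $v=V(t)$ with a simple zero, and its continuation is $-\sigma^2$. So $b$ is analytic and positive, $b(\infty)=0$, and $\beta:=-b'>0$. It solves $Rb''+\frac12R'b'=\alpha^2b$. Hence
\begin{equation}\label{b}
\alpha^2b=\kappa z\beta-R\beta',\qquad\alpha^2\beta=R\beta''-3\kappa z\beta'+\kappa g\beta.
\end{equation}
With $\delta:=d/(d+2)$, we define
\begin{gather*}
\theta:=-\frac{z\beta'}\beta,\qquad N:=\frac{z^2\beta''}\beta,\qquad A:=\nu+2\theta,\\
\omega:=2N-(1-g)\theta,\qquad F:=\delta\big((1-2\theta)\eps+\dot\eps\big).
\end{gather*}

\begin{prop}\label{prop:D}
Assume \eqref{hyp}. Then $\alpha^2<\kappa/d$, and for all $v>0$ we have $1<A<5/4$ and
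$$\mathcal D:=(\nu-\theta)F+\dot F-\frac{\omega^2}{4A}-\frac{(\omega+3F)^2}{4(2-A)}>0.$$
\end{prop}

Put $\eps_0:=1/d-\alpha^2/\kappa$, $\eps_1:=\eps(v_1)$ and $T:=-R/(\kappa z^2)=-Z/(\kappa j^2)$. Note that $T$ has the sign of $v-v_1$. From \eqref{rel} and \eqref{b},
\begin{equation}\label{sys}
\dot T=2(1+gT),\qquad\dot\theta=-N-\theta(g-\theta),\qquad TN=3\theta+\eps_0-\eps,
\end{equation}
and $\alpha^2b=\kappa z\beta(1-T\theta)$, so that $T\theta<1$. It follows from \eqref{sys} that
\begin{align}
T\dot\theta&=\eps-\eps_0-\big(3+T(g-\theta)\big)\theta,\label{th}\\
T\dot N&=U\eps-3\theta(g-\theta)-(5+2gT)N.\label{N}
\end{align}
The proof of Proposition \ref{prop:D} uses three claims.

\begin{claim}\label{cl:sign}
We have $0<\eps_0<\eps_1$, and $\theta>0$ on $(0,\infty)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sign}]
By \eqref{b}, $P:=R|R|^{1/2}\beta'$ satisfies $P'=\kappa(\eps-\eps_0)\beta|R|^{1/2}$ and $P(v_1)=0$. For $v>v_1$ we also have $P=\kappa\alpha z\sin\alpha\sigma-\alpha^2b|R|^{1/2}$. Since $\dot z=-gz$ and $\dot R=-2\kappa z^2$, we see that $z\to0$ and that $R$ stays bounded as $v\to\infty$. So $P(\infty)=0$. The strictly decreasing function $\eps-\eps_0$ must then change sign in $(v_1,\infty)$. Thus $0<\eps_0<\eps_1$, and $P$ has the sign of $v-v_1$. This gives $\theta>0$ for $v\ne v_1$. Finally $3\theta(v_1)=\eps_1-\eps_0>0$.
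\end{proof}

At $v_1$ we thus have $3\theta<\eps$, and \eqref{N} gives $-g\eps<5N<U\eps$. So the strict inequalities in the next two claims hold at $v_1$. We argue at the point closest to $v_1$ where one of them becomes an equality.

\begin{claim}\label{cl:left}
For $v\le v_1$ we have $\theta<\eps/2$ and $-\eps/4<N<\eps/3$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:left}]
Here $T\le0$ and $\dot g>0$, so $(1+gT)^{\textstyle\cdot}\le2g(1+gT)$. As $1+gT=1$ at $v_1$, we get $1+gT>0$. If $\theta=\eps/2$, then \eqref{th} gives $T\dot\theta<0$, so $(\theta-\eps/2)^{\textstyle\cdot}>0$. This is impossible at a first contact to the left of $v_1$. Hence $\theta<\eps/2<g$. If $N=\eps/3$, then \eqref{N} gives $T\dot N\le(U-1)\eps<0$, so $(N-\eps/3)^{\textstyle\cdot}>0$. If $N=-\eps/4$, then $T\dot N\ge(\frac34-\frac32g)\eps>0$, so $(N+\eps/4)^{\textstyle\cdot}<0$. Both are impossible at a first contact.
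\end{proof}

\begin{claim}\label{cl:right}
For $v\ge v_1$ we have
$$\theta<\frac{\eps_1}3,\qquad-\frac\eps4<N<\frac{\eps_1}{T+d},\qquad g\theta\le\frac{\eps_1}{T+d}\le\frac{\sqrt\eps}{3d}.$$
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:right}]
By \eqref{th}, $\dot\theta<0$ whenever $v>v_1$ and $\theta(v_1)\le\theta<g$. Hence $\theta\le\theta(v_1)<\eps_1/3<g$. By \eqref{sys} this also gives $TN+\eps\le\eps_1$.

If $N=-\eps/4$, then \eqref{sys} gives $T<4$ and $3\theta<\eps$. By \eqref{N},
$$T(N+\eps/4)^{\textstyle\cdot}\ge(1-T/4)U\eps-g\eps+\tfrac54\eps>0,$$
which excludes a first contact.

If $(T+d)N=\eps_1$, then $\eps\le\eps_1-TN=dN$. So $U\eps\le4.27N$ and $T\dot N\le-(0.73+2gT)N$. Therefore
$$\big((T+d)N\big)^{\textstyle\cdot}\le N\big(2-0.73-2dg-0.73\,d/T\big)<0,$$
which again excludes a first contact.

Using this bound, \eqref{sys} and $dg\le1$, we see that $Q:=(T+d)\theta$ satisfies $\dot Q\ge gQ-\eps_1$. Now $Q$ is bounded, because $T\theta<1$, while $g$ increases and $\log\Psi\to\infty$ as $v\to\infty$. Hence $gQ\le\eps_1$ everywhere.

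Finally, let $\chi:=(v/v_1)^c$. We have
$$-Z\ge X_2-X_2(v_1)=\Lambda(1-\varpi)(\chi-1),\qquad\kappa j^2\le\kappa/m_0^2=\Lambda(1-2/m_0)\le\Lambda/d.$$
So $T+d\ge d(1-\varpi)\chi$. Since $\eps_1\le\chi^2\eps$ and $\eps_1\le(1-\varpi)^2/9$, the last inequality of the claim follows.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:D}.} The bound on $\alpha$ is $\eps_0>0$. Recall that $\sqrt\eps\le0.215w$. For $v\ge v_1$, Claim \ref{cl:right} gives $\theta=dg\theta+d\eps\theta\le\sqrt\eps/3+0.09\eps$. Together with Claim \ref{cl:left}, we get for all $v>0$
$$0<\theta\le\min\{0.023,\ 0.36\sqrt\eps\},\qquad-\eps/4\le N\le0.08\sqrt\eps.$$
Where $N<0$ we have $\theta<\eps/2$, by Claim \ref{cl:left} or by \eqref{sys}, and so $\omega\ge-\eps$ there. In all cases
\begin{equation}\label{om}
-0.36(1-g)\sqrt\eps\le\omega\le0.16\sqrt\eps.
\end{equation}
Moreover $1<A<5/4$, and $F=\delta(1-2\theta-U)\eps\in[0,\delta\eps]$.

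By \eqref{sys} and Claim \ref{cl:w},
\begin{align*}
\delta^{-1}\big[(\nu-\theta)F+\dot F\big]&=(\nu-3\theta+2N)\eps+(\nu+1-3\theta)\dot\eps+\ddot\eps\\
&\ge\eps\big[(1-U)(\nu-3\theta-U)+2N-2h^2w(1-w)\big].
\end{align*}
We have $U\le\frac4d(1-w)+0.046w(1-w)$, $\nu\ge1+\frac1d-0.046w^2$ and $3\theta\le0.233w$. Since $d\ge5$, this gives
$$1-U\ge0.2+0.75w,\qquad\nu-3\theta-U\ge1-\tfrac3d(1-w)-0.28w\ge0.4+0.32w.$$
Also $2N\ge-0.023w^2$ and $2h^2\le0.36$. Therefore
\begin{equation}\label{good}
(\nu-\theta)F+\dot F\ge\delta\eps\,(0.08+0.5w^2).
\end{equation}
Let $\mathcal E$ be the sum of the two fractions in $\mathcal D$. If $\omega>0$, then by \eqref{om}
$$\mathcal E\le\omega^2+6F^2\le0.026\eps+0.28\,\delta\eps w^2,$$
which is less than the right--hand side of \eqref{good}, as $\delta\ge5/7$. If $\omega\le0$, then
$$\mathcal E\le\frac{\omega^2}{2A(2-A)}+3F^2\le0.54\,\omega^2+3F^2\le0.07(1-g)^2\eps+0.14\,\delta\eps w^2.$$
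Now $(1-g)^2/\delta\le\exp((2-1.46)/d)\le1.12$, and $0.07\cdot1.12<0.08$. So $\mathcal D>0$ in both cases.\hfill$\Box$

\section{Proof of Theorem \ref{th:main} in the case $\mu<0$}\label{sec:neg}

Let $v$ be a positive $H^1$ solution of \eqref{cyl}. All the functions introduced above, including $y$, are now composed with $v$. Until the end of the proof of Claim \ref{cl:rad}, integrals are taken over $\sd$ at fixed $t$. Put
\begin{gather*}
L:=\Delta y,\qquad S:=|\nabla y|^2,\qquad X:=\tfrac12(y_t^2-R),\qquad Y:=X+\tfrac12S,\qquad M:=\beta\Psi,\\
\Theta:=\rho(X-\tfrac12S)=\tfrac12\big(v_t^2-|\nabla v|^2-W\big),\qquad G(t):=\int(b\,\Theta+MS).
\end{gather*}

\begin{claim}\label{cl:id}
Assume \eqref{hyp}. Then
$$G_{tt}-\alpha^2G\ge\int M\Big[(2-A)(d-\kappa)S+\mathcal D\,\frac{S^2}{z^2}\Big].$$
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:id}]
Let $H:=\beta\rho(1-2\theta)$ and $K:=(2-A)M$. By \eqref{rel} and \eqref{sys},
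\begin{equation}\label{der}
\begin{gathered}
M'=\beta\rho(1-\theta),\qquad zH'=\beta\rho(\nu-3\theta+2N),\\
K'=\tfrac{d-1}dH+\beta\rho(\omega+F/\delta).
\end{gathered}
\end{equation}

{\it Step \ref{cl:id}.1: differentiation in $t$.} Equations \eqref{cyl} and \eqref{Psi} give
\begin{gather*}
y_{tt}=-\kappa z-L-\nu Y/z,\\
\Theta_t=-\dv(\rho y_t\nabla y),\qquad(\rho Y)_t=\rho(\nabla y\cdot\nabla y_t-y_tL).
\end{gather*}
Hence $(\int b\Theta)_t=-\int\beta y_t\rho Y$, and by \eqref{b}
$$-(\beta y_t)_t=\alpha^2b-2\beta'X+\beta(L+\nu Y/z).$$
Moreover
$$\Big(\int MS\Big)_{tt}=\int\Big[2M|\nabla y_t|^2+4M'y_t\nabla y\cdot\nabla y_t+M''y_t^2S-y_{tt}(2ML+M'S)\Big].$$
For any function $f(y)$ we have $\int fy_t\nabla y\cdot\nabla y_t=-\frac12\int y_t^2(fL+f'S)$. We use this with $f=4M'-\beta\rho$. Since $H=2M'-\beta\rho$, we obtain
\begin{align*}
G_{tt}=\int\Big\{&2M|\nabla y_t|^2+\rho Y\big[\alpha^2b-2\beta'X+\beta(L+\nu Y/z)\big]\\
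&-(X+\tfrac12R)\big[\beta\rho(1-4\theta)L+H'S\big]\\
&+(\kappa z+L+\nu Y/z)(2ML+M'S)\Big\}.
\end{align*}

{\it Step \ref{cl:id}.2: the terms of degree one and two.} In $G_{tt}-\alpha^2G$, the terms of degree one in $(X,L,S)$ are
$$\alpha^2(b\rho-M)S-\tfrac12R\big[\beta\rho(1-4\theta)L+H'S\big]+\kappa z(2ML+M'S).$$
Since $\int fL=-\int f'S$, their integral equals
$$\int\big[\alpha^2(b\rho-M)+R(\Psi\beta')'+\kappa M(2g+5\theta-2)\big]S=-\kappa\int KS.$$
Here we used $\alpha^2(b\rho-M)+R(\Psi\beta')'=\kappa M(1-g-3\theta)$, which follows from \eqref{b}. Put $B:=L+Y/z$. Expanding with the help of \eqref{der}, we find that the terms of degree two equal
$$M\big(AB^2-\omega BS/z\big)+KL^2+\big(\tfrac32H+\beta\rho\omega\big)LS+\tfrac12H'S^2.$$
Minimizing in $B$, we get
\begin{equation}\label{step2}
G_{tt}-\alpha^2G\ge\int\Big[(d-\kappa)KS-\frac{M\omega^2S^2}{4Az^2}\Big]+\mathcal I,
\end{equation}
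where
$$\mathcal I:=\int\Big[K(L^2-dS)+\big(\tfrac32H+\beta\rho\omega\big)LS+\tfrac12H'S^2\Big].$$

{\it Step \ref{cl:id}.3: integration by parts on the sphere.} Let $E$ be the trace--free Hessian of $y$ on $\sd$, and $E_0:=E(\nabla y,\nabla y)$. We integrate the divergences of $K(L\nabla y-\frac12\nabla S)$ and of $fS\nabla y$. Since the Ricci curvature is $d-1$, Bochner's formula gives
\begin{gather*}
\int K(L^2-dS)=\int\Big[\tfrac d{d-1}\big(K|E|^2+K'E_0\big)-K'LS\Big],\\
\delta^{-1}\int fLS=-\int\big(2fE_0+f'S^2\big).
\end{gather*}
Take $f:=\frac12H-\beta\rho F$. By \eqref{der}, $\frac32H+\beta\rho\omega-K'=f/\delta$, and so
$$\mathcal I=\int\Big[\tfrac d{d-1}\big(K|E|^2+\beta\rho(\omega+3F)E_0\big)+(\beta\rho F)'S^2\Big].$$
Now $E_0^2\le\frac{d-1}d|E|^2S^2$ and $\beta\rho=M/z$. Minimizing in $|E|$, we get
$$\mathcal I\ge\int\frac{MS^2}{z^2}\Big[(\nu-\theta)F+\dot F-\frac{(\omega+3F)^2}{4(2-A)}\Big].$$
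Together with \eqref{step2}, this is the claim.
\end{proof}

\begin{claim}\label{cl:rad}
Assume \eqref{hyp} and $\kappa\le d$. Then $v$ is a translate of $V$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rad}]
Let $\gamma_0:=\sqrt\Lambda$ and $\gamma_1:=\sqrt{\Lambda+d}$. As $|t|\to\infty$, \eqref{cyl} reads $v_{tt}+\Delta v=(\Lambda+o(1))v$. By comparison and elliptic estimates,
$$v=e^{-(\gamma_0+o(1))|t|},\qquad|v_t|\le e^{-(\gamma_0+o(1))|t|}.$$
Let $\psi$ be the derivative of $v$ along a Killing field of $\sd$. It is bounded, has zero spherical means, and solves $\psi_{tt}+\Delta\psi=(\Lambda+o(1))\psi$. So its norm in $L^2(\sd)$ satisfies $\|\psi\|_{tt}\ge(\gamma_1^2+o(1))\|\psi\|$ in the sense of distributions. Comparison and elliptic estimates give
$$|\nabla v|+|\nabla v_t|+|\nabla^2v|\le e^{-(\gamma_1+o(1))|t|}.$$
The integral $\int\Theta$ is constant in $t$, hence zero. So $|\int b\Theta|$ is at most a constant times the product of the oscillations of $b$ and $\Theta$ on $\sd$. Also $MS=|b_v|\,jv\,|\nabla v|^2$, and $|b_v|\le Cv^{-1-\alpha/\gamma_0}$ for small $v$. Therefore
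$$|G|\le e^{(\alpha-2\gamma_1+o(1))|t|}=o(e^{-\alpha|t|}),$$
because $\alpha^2<\kappa/d\le1<\gamma_1^2$.

By Claim \ref{cl:id} and Proposition \ref{prop:D}, $G_{tt}\ge\alpha^2G$. This says that $e^{\alpha t}G$ is a convex function of $e^{2\alpha t}\in(0,\infty)$. It tends to $0$ at both ends, so $G\equiv0$. Since $\mathcal D>0$, Claim \ref{cl:id} now forces $S\equiv0$. Thus $v$ depends only on $t$, and it is a translate of $V$.
\end{proof}

\begin{claim}\label{cl:mono}
Let $n\ge6$. Then $\kappa$ is a continuous and strictly decreasing function of $\mu\in(-\infty,0]$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:mono}]
The function $V$ depends continuously on $\mu$ in $L^\infty(\rr)$, so $\kappa$ is continuous. By Section \ref{sec:struc}, $\Phi_\ell/\Phi=\nu/(2j)$ is increasing in $v$, and its limit at $0$ is $m_0-1>1$. Hence $\Phi_{\ell\ell}>\Phi$. Let $\tilde\Lambda>\Lambda$, and let $\tilde W$, $\tilde V$, $\tilde\kappa$ correspond to $\tilde\Lambda$. The exponentially decaying function $\psi:=\Phi(\tilde V)$ satisfies
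$$\psi_{tt}-\tfrac12\tilde W_{vv}(\tilde V)\psi=\kappa\psi+(\tilde\Lambda-\Lambda)(\Phi_{\ell\ell}-\Phi)(\tilde V)>\kappa\psi.$$
Its Rayleigh quotient shows that $\tilde\kappa>\kappa$.
\end{proof}

The next claim follows Brezis--Nirenberg \cite{bn} and \cite{fs}. A version of the energy estimate is already noted in \cite[Section 7]{fpr}.

\begin{claim}\label{cl:break}
Let $n\ge4$, $\mu<0$ and $\kappa>d$. Then \eqref{eq} has a positive solution of least energy, and it is not radial.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:break}]
On $H^1(\rr\times\sd)$ let $\|v\|^2:=\int(v_t^2+|\nabla v|^2+\Lambda v^2)$ and
$$I(v):=\frac12\|v\|^2-\frac1q\int|v|^q-\frac1{2^\star}\int|v|^{2^\star}.$$
The mountain--pass level $I_\star>0$ is also the infimum of $I$ on the Nehari manifold. Let $\mathcal S$ be the best Sobolev constant of $\rn$. We test with a truncated Sobolev extremal of scale $\eta$, centred at a point of $\rn\setminus\{0\}$. The truncation and the Hardy term cost $O(\eta^2|\log\eta|)$, while the term with exponent $q$ gains at least $C^{-1}\eta^s$. Since $s<2$, we get $I_\star<\mathcal S^{n/2}/n$.

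Let $(v_k)$ be a Palais--Smale sequence at level $I_\star$. It is bounded. If $\|v_k\|_q\to0$ along a subsequence, then $\|v_k\|^2$ and $\int|v_k|^{2^\star}$ both tend to $nI_\star$. As $\mu<0$, the Sobolev inequality gives $nI_\star\ge\mathcal S^{n/2}$, a contradiction. By Lions' vanishing lemma, translates of a subsequence then converge weakly to a critical point $v\ne0$. Fatou's lemma gives $I(v)\le I_\star$. So $v$ and $|v|$ minimize $I$ on the Nehari manifold, and $|v|$ is a positive solution of Morse index one.

On the other hand, the second variation at $V$ is negative definite on the span of $\phi$ and of the product of $\phi$ with a spherical harmonic of degree one, because $\kappa>d$. Hence $|v|$ is not a translate of $V$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:main} when $\mu<0$.} By Claims \ref{cl:kappa} and \ref{cl:mono}, there is a unique $\mu_\star<0$ with $\kappa(\mu_\star)=d$, and $(\mu_1-\mu_\star)(q^2-4)<4d$. If $\mu_\star\le\mu<0$, then $\kappa\le d$, and Claim \ref{cl:rad} gives uniqueness. If $\mu<\mu_\star$, then $\kappa>d$, and Claim \ref{cl:break} applies.\hfill$\Box$

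\section{Proof of Theorem \ref{th:main} in the case $\mu\ge0$}\label{sec:pos}

In this section $1<p<n$ and $0\le\mu<\mu_1$, the operator $\nabla$ acts on $\rn$, and the notation of Sections \ref{sec:prel}--\ref{sec:neg} is dropped. A positive solution exists by \cite[Theorem 1]{fpr}. Let $u$ be any one. We use the following special case of \cite[Theorems 1.3 and 1.4]{cdl}, which extend estimates of Xiang \cite{xiang} and of \cite{osv}.

\begin{thm}[Cao, Dai and Li \cite{cdl}]\label{th:cdl}
Let $0\le\mu<\mu_1$, $0<s<p$ and $0\le Q\in L^\infty(\rn)$. Let $u\in\dunp$ be a positive weak solution of $-\Delta_pu-\mu|x|^{-p}u^{p-1}=Q|x|^{-s}u^{q-1}$ in $\rn$. Then there is $\gamma>(n-p)/p$ such that $|x|^\gamma u$ and $|x|^{\gamma+1}|\nabla u|$ lie between two positive constants for large $|x|$.
\end{thm}

It applies to \eqref{eq} with $Q=1+|x|^su^{\crit-q}$, which is bounded by \eqref{decay}. Being $p$--superharmonic, $u$ is also bounded below by a positive constant on every ball. Put
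$$\mathcal V:=\mu|x|^{-p}+|x|^{-s}u^{q-p}+u^{\crit-p},$$
so that $-\Delta_pu=\mathcal Vu^{p-1}$. For $\lambda>0$ let $\Sigma_\lambda:=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$, and write $u_\lambda(x):=u(x^\lambda)$, $\mathcal V_\lambda(x):=\mathcal V(x^\lambda)$.

\begin{claim}\label{cl:comp}
There is $R>0$ such that, for every $\lambda>0$, the inequality $\mathcal V\le\mathcal V_\lambda$ in $\Sigma_\lambda\cap B_R(0)$ implies $u\le u_\lambda$ in $\Sigma_\lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:comp}]
Let $w:=(\log(u/u_\lambda))_+$ in $\Sigma_\lambda$, and $w:=0$ elsewhere. Since $|x^\lambda|<|x|$ in $\Sigma_\lambda$, the bounds above show that $w$ is bounded. Following D\'{\i}az--Sa\'a \cite{ds} and \cite{osv}, we may test the equations of $u$ and $u_\lambda$ in $\Sigma_\lambda$ with $(u^p-u_\lambda^p)_+u^{1-p}$ and $(u^p-u_\lambda^p)_+u_\lambda^{1-p}$ respectively, and subtract. The convexity of $|\cdot|^p$ gives
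\begin{equation}\label{picone}
\begin{aligned}
&\int_{\{w>0\}}u^p\big(|\nabla\log u|+|\nabla\log u_\lambda|\big)^{p-2}|\nabla w|^2\\
&\qquad\qquad\le C\int_{\{w>0\}}(\mathcal V-\mathcal V_\lambda)(u^p-u_\lambda^p).
\end{aligned}
\end{equation}
Suppose that $w(x)>0$ and $|x|>R$, with $R$ large. Then $u(x^\lambda)<u(x)$ forces $|x^\lambda|\ge|x|/C$, so both logarithmic gradients are comparable to $1/|x|$. Also $u^p-u_\lambda^p\le pu^pw$, and \eqref{decay} gives $\mathcal V-\mathcal V_\lambda\le o(1)|x|^{-p}w$ as $R\to\infty$. These bounds are uniform in $\lambda$. Under the hypothesis of the claim, \eqref{picone} gives
$$\int_{|x|>R}|x|^{2-p-p\gamma}|\nabla w|^2\le o(1)\int_{|x|>R}|x|^{-p-p\gamma}w^2<\infty.$$
Now $w$ vanishes on half of each sphere centred at $0$. The Poincar\'e inequality on these spheres shows that $w=0$ for $|x|>R$, if $R$ is large. The right--hand side of \eqref{picone} is then non--positive, so $w\equiv0$.
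\end{proof}

\begin{claim}\label{cl:mp}
The function $u$ is radial.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:mp}]
The set of $\lambda>0$ such that $u\le u_\lambda$ in $\Sigma_\lambda$ is closed in $(0,\infty)$. By Claim \ref{cl:comp} it contains $[R,\infty)$. Let $\lambda_0$ belong to it. Since $s>0$ and $\mu\ge0$, we have $\mathcal V<\mathcal V_{\lambda_0}$ in $\Sigma_{\lambda_0}$. On $\partial\Sigma_{\lambda_0}$ we have $\partial_1u\le0$, hence $\partial_1\mathcal V<0$. Moreover $\mathcal V\in C^1(\rn\setminus\{0\})$, and $\mathcal V\to\infty$ at $0$. By compactness, $\mathcal V\le\mathcal V_\lambda$ in $\Sigma_\lambda\cap B_R(0)$ for all $\lambda$ near $\lambda_0$. By Claim \ref{cl:comp} the set is open, so it is $(0,\infty)$. Letting $\lambda\to0$ in every direction, we get the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:main} when $\mu\ge0$.} Write $u=u(r)$. Integrating \eqref{eq} over balls gives $u_r<0$. Hence the radial equation is a regular ordinary differential equation along $u$. It shows that
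$$\mathcal H:=r^n\Big(\frac{p-1}p|u_r|^p+\frac{\mu u^p}{pr^p}+\frac{u^q}{qr^s}+\frac{u^{\crit}}{\crit}\Big)-\frac{n-p}pr^{n-1}u|u_r|^{p-1}$$
is constant. Since $\int_0^\infty|\mathcal H|\,dr/r<\infty$, we have $\mathcal H=0$. By \eqref{decay}, after a dilation $r^{(n-p)/p}u$ has a maximum at $r=1$. Then
$$u_r(1)=-\frac{n-p}pu(1),\qquad\frac pqu(1)^{q-p}+\frac p{\crit}u(1)^{\crit-p}=\mu_1-\mu.$$
These equations determine $u(1)$ and $u_r(1)$, hence $u$. This completes the proof of Theorem \ref{th:main}.\hfill$\Box$

\section{A non--uniqueness result in dimension three}\label{sec:three}

\noindent{\bf Proof of Theorem \ref{th:three}.} By Claim \ref{cl:kappa} and the continuity of $\kappa$, we have $\kappa(\mu)<2$ for $\mu$ near $0$.

Here $q=6-2s\in(2,4)$. Let $\mathcal X$ be the space of functions in $H^1(\rr\times\mathbb S^2)$ which are even in $t$ and depend only on $t$ and the polar angle $\vartheta$, with $\|v\|^2:=\int(v_t^2+|\nabla v|^2+\frac14v^2)$. By symmetric criticality and the maximum principle, the non--zero critical points in $\mathcal X$ of $I_0+J$, where
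$$I_0(v):=\frac12\|v\|^2-\frac16\int v_+^6,\qquad J(v):=\frac{|\mu|}2\int v^2-\frac1q\int v_+^q,$$
are positive solutions of \eqref{cyl}. The Sobolev extremals
$$U_\eta:=(3\eta^2)^{1/4}\big[\cosh t-\cos\vartheta+\eta^2(\cosh t+\cos\vartheta)\big]^{-1/2},\qquad\eta>0,$$
are critical points of $I_0$. They form an orbit of a group of conformal maps, which acts on $\mathcal X$ by isometries and preserves $I_0$. The kernel of the Hessian of $I_0$ at $U_\eta$ in $\mathcal X$ is spanned by $\partial_\eta U_\eta$, see \cite[Chapter 5]{am}. So this Hessian is invertible on the orthogonal complement, uniformly in $\eta$. As $\eta\to0$, direct integration shows that $\|U_\eta\|_2^2$ is comparable to $\eta$, while $\|U_\eta\|_q^q=o(\eta)$ because $2<q<4$. The first two differentials of $J$ satisfy
$$\|dJ(U_\eta)\|\le C\big(|\mu|\,\|U_\eta\|_2+\|U_\eta\|_q^{q-1}\big),\qquad\|d^2J(v)\|\le C\big(|\mu|+\|v\|_q^{q-2}\big).$$
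The Lyapunov--Schmidt reduction \cite[Chapter 2]{am} therefore applies for all small $\eta$ and $|\mu|$. It gives $w_\eta\perp\partial_\eta U_\eta$, of class $C^1$ in $\eta$ and with $\|w_\eta\|\le C\|dJ(U_\eta)\|$, such that $U_\eta+w_\eta$ is a critical point of $I_0+J$ whenever $\eta$ is a critical point of
$$\Gamma(\eta):=(I_0+J)(U_\eta+w_\eta)-I_0(U_1).$$
By Taylor's formula $\Gamma(\eta)=J(U_\eta)+O(\|dJ(U_\eta)\|^2)$, that is,
$$\Gamma(\eta)=\Big(\frac12+o(1)\Big)|\mu|\,\|U_\eta\|_2^2-\Big(\frac1q+o(1)\Big)\|U_\eta\|_q^q\quad\mbox{as }(\eta,\mu)\to(0,0).$$
Fix a small $\eta_1>0$. For every $\mu<0$ close enough to $0$ we have $\Gamma(\eta_1)<0$. On the other hand $\Gamma(0^+)=0$, and $\Gamma>0$ near $0$. So $\Gamma$ has an interior maximum in $(0,\eta_1)$, and this yields a positive solution $U_\eta+w_\eta$.

A bounded set of functions of $t$ alone in $\mathcal X$ is bounded in $L^\infty$. But $U_\eta^6$ concentrates at a point as $\eta\to0$, and $\|w_\eta\|$ is small. Hence this solution is not radial if $\eta_1$ and $|\mu|$ are small.\hfill$\Box$

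\end{document}
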